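\documentclass[12pt,reqno]{amsart}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\DeclareMathOperator{\imp}{imp}
\DeclareMathOperator{\des}{des}
\DeclareMathOperator{\asc}{asc}
\DeclareMathOperator{\cod}{cod}
\DeclareMathOperator{\tree}{tree}
\DeclareMathOperator{\free}{free}
\DeclareMathOperator{\pc}{pc}
\DeclareMathOperator{\wt}{wt}

\begin{document}
\title[Proper vertices and descents]{Counting forests by proper vertices and descents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Call a vertex of a labeled rooted forest \emph{improper} if it has a smaller descendant, and call an edge a \emph{descent} if the child is smaller than the parent. Gessel and Seo proved that
\[P_n(a,b,c)=c\prod_{i=1}^{n-1}(ia+(n-i)b+c)\]
counts forests by improper vertices and trees, and E\u gecio\u glu and Remmel had found the same polynomial for descents. We determine the joint distribution of the two statistics, together with Shor's improper edges, and we show bijectively that it is symmetric. Both earlier theorems are specializations of the product formula
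\[\sum_F a^{\imp F}b^{\des F}c^{\tree F}(a+b-ab)^{\free F}=P_n(a,b,c),\]
where $\free F$ is the number of nonroot vertices that meet no improper edge. We also give a common generalization of the hook length formulas of Postnikov and of F\'eray, Goulden, and Lascoux.
\end{abstract}

\maketitle

\section{Introduction}

Cayley's count \cite{cayley} of the $(n+1)^{n-1}$ rooted forests on $[n]=\{1,\dots,n\}$ can be refined by comparing the label of a vertex with the labels below it. A vertex is \emph{improper} if it has a smaller descendant, and is \emph{proper} otherwise. An edge is a \emph{descent} if the child is smaller than the parent, and is an \emph{ascent} otherwise. Write $\imp F$, $\des F$, and $\tree F$ for the numbers of improper vertices, descents, and trees of a forest $F$, and for $n\ge1$ let
\[P_n(a,b,c)=c\prod_{i=1}^{n-1}(ia+(n-i)b+c).\]
The main theorem of Gessel and Seo \cite[Theorem 6.1]{gs} is the homogenization of
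\begin{equation}\label{e-gs}
\sum_F a^{\imp F}c^{\tree F}=P_n(a,1,c),
\end{equation}
where $F$ runs over the forests on $[n]$. They also reproved, by a separate argument \cite[Theorem 9.1]{gs}, the formula of E\u gecio\u glu and Remmel \cite{er}
\begin{equation}\label{e-er}
\sum_F b^{\des F}c^{\tree F}=P_n(1,b,c).
\end{equation}
A third refinement is due to Shor \cite{shor} and to Dumont and Ramamonjisoa \cite{dr}. An edge is \emph{improper} if the child, or one of its descendants, is smaller than the parent, and is \emph{proper} otherwise. Counting by improper edges leads to the Ramanujan polynomials \cite{zeng, cfw}, which look quite unlike $P_n$.

In this paper we obtain all three refinements from one theorem. It expresses the enumerator of forests as a product of $n$ first-order differential operators, and it records the set of improper vertices, the number of descents, and the number of proper edges leading down from each vertex. Two of its consequences cannot be seen in the separate distributions. The first is a symmetry: there are as many forests with $i$ improper vertices and $j$ descents as with $j$ improper vertices and $i$ descents, even when the numbers of trees and of improper edges are fixed. The involution that proves this is part of an action of the symmetric group $S_3$. The second is the product formula
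\begin{equation}\label{e-intro}
\sum_F a^{\imp F}b^{\des F}c^{\tree F}(a+b-ab)^{\free F}=P_n(a,b,c),
\end{equation}
where $\free F$ counts the nonroot vertices that meet no improper edge. Since $a+b-ab=1$ when $b=1$ or $a=1$, this contains both \eqref{e-gs} and \eqref{e-er}.

Formula \eqref{e-gs} has been taken up by several authors. Combinatorial proofs were given by Seo and Shin \cite{ss} and by Hou \cite{hou}. Shin \cite{shin} and Stanley and Yin \cite{sy} studied improper vertices jointly with inversions, in connection with parking functions, and Liu \cite{liu} found a version for plane forests with prescribed degrees. For improper edges, Sokal \cite{sokal} allowed an arbitrary weight depending on the number of proper edges leading down from a vertex. Our theorem contains Sokal's enumerator, but it does not record inversions or full degree sequences. To our knowledge, the joint distribution of improper vertices and descents has not been found before.

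Formula \eqref{e-gs} is also equivalent to a hook length formula \cite[Corollary 6.3]{gs}, and in that form it is a special case of the multivariate formula of F\'eray, Goulden, and Lascoux \cite{fgl}. We add a parameter to their formula, so that it also covers Postnikov's formula for binary trees and its analogues in \cite{gs} for $k$-ary trees and ordered forests.

\medskip

Section 2 cuts a forest into paths from which our statistics can be read, and Section 3 reassembles these paths into increasing ordered trees. The main theorem and the symmetry are proved in Section 4. We derive differential equations for the generating functions in Section 5, and use them in Section 6 to prove \eqref{e-intro} and to compute the correlation of improper vertices and descents. Section 7, which is independent of the others, treats hook length formulas.

\section{Branches of a forest}

All our forests are rooted, and their vertices are positive integers. Every vertex is a descendant of itself. It is convenient to say that the parent of a root is $0$, but $0$ is not a vertex and lies on no edge. Let $\mu(v)$ be the least descendant of $v$. Thus $v$ is proper when $\mu(v)=v$, the vertex $\mu(v)$ is always proper, and the edge from a parent $u$ to a child $v$ is improper when $\mu(v)<u$. Every descent is improper.

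A \emph{codescent} is an improper edge that is an ascent or whose child is proper, and $\cod F$ is the number of codescents. A vertex is \emph{free} if it meets no improper edge. We write $\free_0F$ for the number of free roots, $\free F$ for the number of other free vertices, and $\pc(v)$ for the number of children joined to $v$ by proper edges.

The \emph{branch} of a proper vertex $w$ is the set of vertices $u$ with $\mu(u)=w$. Since $\mu$ weakly decreases toward the root, the branch is a path $u_1,\dots,u_m,w$, read downward, with $m\ge0$. This decomposition into paths is the one behind the codes of Foata and Fuchs \cite{ff} and of Seo and Shin \cite{ss}.

Let $v$ be the parent of the top vertex of the branch. If $v<w$, we say that $w$ is \emph{anchored}, with \emph{anchor} $v$, and we put $W(w)=u_1\cdots u_m$. If $v>w$, we put $W(w)=vu_1\cdots u_m$. We call $W(w)$ the \emph{word} of $w$. In both cases its letters are greater than $w$, and $W(w)\,w$ is a downward path. For a word $W$, let $\des W$ and $\asc W$ be the numbers of pairs of adjacent letters that decrease and that increase.

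\begin{lemma}\label{l-stats}
In any forest $F$, the number of vertices with anchor $0$ is $\tree F$, and the number with anchor $v>0$ is $\pc(v)$. The free vertices are the anchored vertices with empty word, and such a vertex is a root if and only if its anchor is $0$. Moreover,
\[\des F=\sum_w\bigl(1+\des W(w)\bigr),\qquad \cod F=\sum_w\bigl(1+\asc W(w)\bigr),\]
where $w$ runs over the proper vertices with nonempty word.
\end{lemma}

\begin{proof}
The vertices with anchor $0$ are the least vertices of the trees. Assign each edge, with child $u$ say, to the proper vertex $w=\mu(u)$. The edge is improper exactly when its parent exceeds $w$. So the improper edges assigned to $w$ are those of the path $W(w)\,w$. There is one further edge assigned to $w$ if $w$ has an anchor $v>0$, and this is a proper edge with parent $v$. This gives the statement about $\pc(v)$.

An improper vertex has an improper edge to one of its children. A proper vertex has none, and it is joined to its parent by an improper edge exactly when its word is nonempty. This identifies the free vertices, and the anchor of a free vertex is its parent.

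Finally, the last edge of $W(w)\,w$ is both a descent and a codescent. Each of the other edges of this path has an improper child, so it is a codescent exactly when it is an ascent.
\end{proof}

\section{Increasing ordered trees}

An \emph{increasing ordered tree} is a rooted tree in which every child is greater than its parent and the children of each vertex $w$ are arranged in a word $C(w)$. A \emph{grove} on a finite set $V$ of positive integers is a set of increasing ordered trees whose vertex sets partition $V$, together with a choice, for each root $w$, of an \emph{anchor} $v\in V\cup\{0\}$ with $v<w$. A vertex of a grove is \emph{essential} if it is a root or has a child. Two words have the same \emph{pattern} if one is obtained from the other by an order-preserving relabeling.

Trees with only improper edges are known to be equinumerous with increasing ordered trees; see Chen and Guo \cite{cg}. We need a bijection that applies to all forests and that respects patterns.

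\begin{theorem}\label{t-bij}
For every $V$ there is a bijection $\Psi$ from forests on $V$ to groves on $V$ such that
\begin{enumerate}
\item the proper vertices of $F$ are the essential vertices of $\Psi(F)$;
\item the anchored vertices of $F$ are the roots of $\Psi(F)$, with the same anchors;
\item for each proper vertex $w$, the word $W(w)$ in $F$ has the same pattern as $C(w)$ in $\Psi(F)$.
\end{enumerate}
\end{theorem}

\begin{proof}
We use induction on $|V|$, the case $V=\emptyset$ being trivial. Classify the forests on $V$ by their largest proper vertex $w$, its word $W$, and its anchor if it has one. Classify the groves by their largest essential vertex $w$, the word $W=C(w)$, and the anchor of $w$ if it is a root. On both sides, $W$ consists of distinct elements of $V$ greater than $w$, and $W$ is nonempty if there is no anchor. Fix such data, let $\mathcal F$ and $\mathcal G$ be the corresponding classes of forests and groves, and let $V'$ be $V$ with $w$ and the letters of $W$ removed. It suffices to match $\mathcal F$ with $\mathcal G$. Call a forest \emph{small} if all its proper vertices are less than $w$, and call a grove \emph{small} if all its essential vertices are less than $w$.

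Let $F\in\mathcal F$. If $u$ is a descendant of the top vertex of the branch of $w$, then $\mu(u)$ is proper and at least $w$, so $\mu(u)=w$. Thus nothing hangs from this branch. Every vertex $u$ outside it has $\mu(u)<w$, so deleting the branch does not change $\mu(u)$. What remains is therefore a small forest, whose proper vertices have the same words and anchors as in $F$. Conversely, take a small forest and a path of new vertices $u_1,\dots,u_m,w$ with all $u_i>w$. Attach the path below any vertex, or add it as a new tree. No old value of $\mu$ changes, so $w$ becomes the largest proper vertex and the path is its branch.

In a grove $G\in\mathcal G$ the children of $w$ are not essential, so they have no children. Since every root is at most $w$, neither $w$ nor any of its children serves as an anchor.

Suppose first that $w$ has an anchor. This anchor lies in $V'\cup\{0\}$. Deleting the branch of $w$ is a bijection from $\mathcal F$ to the small forests on $V'$, and deleting $w$ and its children is a bijection from $\mathcal G$ to the small groves on $V'$. By the induction hypothesis and (1), $\Psi$ matches these two sets.

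Now suppose that $w$ has no anchor, and let $v>w$ be the first letter of $W$. Deleting the branch of $w$, which hangs from $v$, is a bijection from $\mathcal F$ to the small forests on $V'\cup\{v\}$. Deleting the children of $w$ is a bijection from $\mathcal G$ to the small groves on $V'\cup\{w\}$, since in any such grove $w$ is a childless nonroot. The order-preserving bijection from $V'\cup\{v\}$ to $V'\cup\{w\}$ fixes all elements less than $w$. It therefore matches the small forests on these two sets, and it preserves their proper vertices, anchors, and patterns. After this relabeling we apply $\Psi$ on the smaller set $V'\cup\{w\}$.

In both cases (1)--(3) hold at $w$ by construction, and at the other vertices by induction.
\end{proof}

For example, let $F$ be the tree with root $5$ formed by the paths $5,3,1$ and $5,4,2$. Its proper vertices are $1$ and $2$, with $W(1)=53$ and $W(2)=54$. We first set $C(2)=54$. The remaining path $5,3,1$ is relabeled $3,2,1$, so $C(1)=32$, and $1$ is a root with anchor $0$.

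\section{Counting forests by proper vertices and descents}

Define the weight of a forest $F$ on $[n]$ by
\[
\wt F=b^{\des F}d^{\cod F}c^{\tree F}r^{\free_0F}s^{\free F}
\prod_{v\text{ improper}}a_v\ \prod_{v=1}^n z_v^{\pc(v)}.
\]
The weight determines the number of improper edges. It also determines the set of leaves, which are the proper vertices with $\pc(v)=0$. Let
\[
\partial=\frac{\partial}{\partial b}+\frac{\partial}{\partial d}+\frac{\partial}{\partial r}+\frac{\partial}{\partial s}+\sum_v\frac{\partial}{\partial a_v}.
\]
Note that $\partial$ treats $c$ and the $z_v$ as constants.

\begin{theorem}\label{t-main}
Let $L_j$ be the operator $cr+(z_1+\dots+z_{j-1})s+a_jbd\,\partial$. Then
\[\sum_F\wt F=L_nL_{n-1}\cdots L_1(1),\]
where $F$ runs over the forests on $[n]$.
\end{theorem}

\begin{proof}
A vertex of a grove with $m$ children has $m+1$ \emph{gaps}, the positions in which a new child could be placed. We give each gap a weight. If $m\ge1$, the first gap and the gaps at ascents of the word of children have weight $d$, while the last gap and the gaps at descents have weight $b$. The single gap of a childless vertex $v$ has weight $a_v$ if $v$ is not a root, $r$ if $v$ is a root with anchor $0$, and $s$ if $v$ is any other root. The weight of a grove is the product of the weights of its gaps, times $c$ for each root with anchor $0$ and $z_v$ for each root with anchor $v>0$. By Lemma \ref{l-stats} and Theorem \ref{t-bij}, the weight of $\Psi(F)$ is $\wt F$.

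In a grove on $[j]$, the vertex $j$ has no children and is not an anchor. So every grove on $[j]$ arises exactly once from a grove on $[j-1]$ in one of two ways. We may add $j$ as a new root and choose its anchor, which contributes the factor $cr+(z_1+\dots+z_{j-1})s$. Or we may insert $j$ into a gap. That gap is then replaced by one of weight $d$ to the left of $j$, one of weight $b$ to the right of $j$, and one of weight $a_j$ below $j$, and no other gap is affected. Summing over the gaps applies $a_jbd\,\partial$ to the weight.
\end{proof}

The proof gives a simple recurrence for the statistics of the introduction.

\begin{cor}\label{c-rec}
Let $f_n(i,j,k)$ be the sum of $c^{\tree F}$ over the forests on $[n]$ with $i$ improper vertices, $j$ descents, and $k$ improper edges. Then
\begin{align*}
f_{n+1}(i,j,k)={}&(n+c)f_n(i,j,k)+i\,f_n(i,j-1,k-1)+j\,f_n(i-1,j,k-1)\\
&+(n+k+1-i-j)f_n(i-1,j-1,k-1).
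\end{align*}
\end{cor}

\begin{proof}
The grove of a forest counted by $f_n(i,j,k)$ has $n-k$ roots, and hence $n+k$ gaps. Adding a root changes none of $i,j,k$, and inserting into a gap increases $k$. Of $i$ and $j$, insertion into one of the $i$ gaps with a weight $a_v$ increases only $j$, insertion into one of the $j$ gaps of weight $b$ increases only $i$, and insertion into any other gap increases both.
\end{proof}

Summing over $i$ and $j$ gives Shor's recurrence \cite{shor}. For the $64$ trees on $[4]$, the numbers with $i$ improper vertices and $j$ descents, for $0\le i,j\le3$, form the matrix
\[
\begin{pmatrix}6&0&0&0\\0&18&7&1\\0&7&15&4\\0&1&4&1\end{pmatrix}.
\]
Formulas \eqref{e-gs} and \eqref{e-er} give its row and column sums.

To explain the symmetry of this matrix, we record how a grove is built. If $j$ is added as a root, it creates one gap, which we name $(j,*)$. Otherwise it creates three, which we name $(j,a)$, $(j,b)$, and $(j,d)$ after their weights. The \emph{history} of a grove on $[n]$ is $(h_1,\dots,h_n)$, where $h_j$ is the anchor of $j$ or the name of the gap into which $j$ was inserted. Groves thus correspond bijectively to the sequences with the following properties:
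\begin{itemize}
\item each $h_j$ is an integer with $0\le h_j<j$ or a pair $(i,\lambda)$ with $1\le i<j$;
\item in a pair $(i,\lambda)$ we have $\lambda=*$ if $h_i$ is an integer, and $\lambda\in\{a,b,d\}$ otherwise;
\item no pair occurs twice.
\end{itemize}
The gaps of the finished grove are those that were created and never used.

\begin{theorem}\label{t-sym}
There is an action of $S_3$ on the forests on $[n]$ that permutes the three statistics $\imp$, $\des$, and $\cod$. It preserves the number of trees, the set of free roots, the set of other free vertices, and $\pc(v)$ for every $v$. In particular, it preserves the number of improper edges.
\end{theorem}

\begin{proof}
Permuting the letters $a,b,d$ takes histories to histories. It permutes the numbers of unused gaps named by these letters, which are $\imp F$, $\des F$, and $\cod F$ for the grove $\Psi(F)$. It changes neither the anchors nor the unused gaps $(j,*)$. Transport this action to forests by $\Psi$ and apply Lemma \ref{l-stats}.
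\end{proof}

For trees in which every edge is improper, Theorem \ref{t-main} with all $a_v=a$ gives the polynomials $(abd\,\partial)^{n-1}r$. These are Dumont's symmetric polynomials \cite{dumont}, which count Stirling permutations by ascents, descents, and plateaux. Our histories extend the encoding by ternary increasing trees that explains their symmetry; see Janson, Kuba, and Panholzer \cite{jkp}.

\section{Generating functions}

From now on all $a_v$ are equal to $a$. Generating functions are exponential in $x$, and a prime denotes $d/dx$. We modify the weight of a forest by replacing each factor $z_v^{\pc(v)}$ with $\phi_{\pc(v)}$, where $\phi_0,\phi_1,\dots$ are arbitrary, and we put $\Phi(t)=\sum_m\phi_mt^m/m!$.

\begin{theorem}\label{t-ode}
The generating function for forests with this weight is $e^{cK}$, where $K$, $J$, and $B$ are the power series without constant term that satisfy
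\begin{equation}\label{e-system}
\begin{aligned}
K'&=(r+B)\,\Phi(J),\\
J'&=(s+B)\,\Phi(J),\\
B'&=(a+B)(b+B)(d+B)\,\Phi(J).
\end{aligned}
\end{equation}
\end{theorem}

\begin{proof}
Regard a history as an increasing forest, in which $j$ is a root if $h_j=0$, and $j$ is a child of $i\ge1$ if $h_j=i$ or $h_j=(i,\lambda)$. A vertex $i$ then has an unordered set of children with anchor $i$, which contributes $\phi_m$ if there are $m$ of them. It also has one or three named gaps, each of which either holds one child or contributes its own weight.

Let $K$, $J$, and $B$ count the subtrees whose top vertex has anchor $0$, has a positive anchor, and occupies a gap, respectively. The top vertex is the least vertex of its subtree, so removing it corresponds to differentiation. This leaves a set of subtrees of the second kind, counted by $\Phi(J)$, and a factor $\lambda+B$ for each gap of weight $\lambda$. We obtain \eqref{e-system}. A whole history is a set of subtrees of the first kind, each with an extra weight $c$.
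\end{proof}

If codescents and free vertices are ignored, one equation suffices.

\begin{cor}\label{c-ode}
The generating function $J$ for trees, with weight $a^{\imp T}b^{\des T}\prod_v\phi_{\pc(v)}$, satisfies
\[J'=\Phi(J)\left(1+ab\,\frac{e^{aJ}-e^{bJ}}{ae^{bJ}-be^{aJ}}\right).\]
\end{cor}

\begin{proof}
With $d=r=s=1$ we have $K=J$ and $B'=(a+B)(b+B)J'$. The series $E(t)=ab(e^{at}-e^{bt})/(ae^{bt}-be^{at})$ satisfies $dE/dt=(a+E)(b+E)$ and $E(0)=0$. Hence $B=E(J)$.
\end{proof}

The series $E$ is the generating function for the bivariate Eulerian polynomials. At $a=b=1$ the equation becomes $J'=\Phi(J)/(1-J)$, which is the case of Sokal's generic rooted-forest polynomials \cite{sokal}.

\section{A product formula}

The sum of $a^{\imp T}b^{\des T}$ over the trees on $[3]$ is $2+4ab+a^2b+ab^2+a^2b^2$, which does not factor. The factorization returns when the free vertices are suitably weighted. We use the following fact about power series, which is the case $u=1$ of \cite[Theorem 5.1]{gs}: if $H(0)=1$ and
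\begin{equation}\label{e-H}
H'=H^{b+1}+axH^bH',
\end{equation}
then $H^c=1+\sum_{n\ge1}P_n(a,b,c)\,x^n/n!$.

\begin{theorem}\label{t-prod}
For $n\ge1$,
\[\sum_F a^{\imp F}b^{\des F}c^{\tree F}(a+b-ab)^{\free F}=c\prod_{i=1}^{n-1}(ia+(n-i)b+c),\]
where $F$ runs over the forests on $[n]$. The same holds with any two of $\imp$, $\des$, and $\cod$ as the exponents of $a$ and $b$.
\end{theorem}

\begin{proof}
In Theorem \ref{t-ode} take $d=r=1$, $s=a+b-ab$, and $\Phi(t)=e^t$. This value of $s$ gives
\[(a+B)(b+B)+s+B=(1+B)(a+b+B).\]
Let $Y=K'=(1+B)e^J$, so that $Y(0)=1$. By \eqref{e-system},
\[B'=(a+B)(b+B)Y\]
and
\[Y'=B'e^J+YJ'=Ye^J\bigl((a+B)(b+B)+s+B\bigr)=(a+b+B)Y^2.\]
It follows that $(B/Y)'=(a+B)(b+B)-B(a+b+B)=ab$, so $B=abxY$.

The series $U=Y/(1+axY)=bY/(b+B)$ has constant term $1$, and
\[U'/U=(a+b+B)Y-(a+B)Y=bK'.\]
Hence $Y=e^{bK}(1+axY)$. Multiplying by $H=e^K$ gives \eqref{e-H}, and the formula follows. The last assertion follows from Theorem \ref{t-sym}.
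\end{proof}

As an application, we find how closely the two statistics are related in a random tree.

\begin{cor}
In a uniformly random rooted tree on $[n]$, the covariance of the number of improper vertices and the number of descents is
\[n\Bigl(1+\frac1n\Bigr)^n-\frac{8n}3+\frac32-\frac5{6n}.\]
Their correlation coefficient tends to $6e-16=0.309\ldots$ as $n\to\infty$.
\end{cor}

\begin{proof}
Let $X$ be a sum of independent Bernoulli variables with means $i/n$, for $1\le i<n$. It has mean $(n-1)/2$ and variance $\sigma^2=(n^2-1)/(6n)$. The coefficient of $c$ in Theorem \ref{t-prod} gives
\[\mathbf E\bigl[a^{\imp}b^{\des}(a+b-ab)^{\free}\bigr]=\mathbf E\bigl[a^Xb^{n-1-X}\bigr].\]
So $\imp$ and $\des$ have the same mean and variance as $X$. Applying $\partial^2/\partial a\,\partial b$ at $a=b=1$ gives
\[\mathbf E[\imp\cdot\des]-\mathbf E[\free]=(n-1)^2/4-\sigma^2,\]
so the covariance is $\mathbf E[\free]-\sigma^2$.

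To find $\mathbf E[\free]$, take $a=b=d=r=1$ and $\Phi(t)=e^t$ in \eqref{e-system}. Then $B'=(1+B)^2K'$, so $1+B=1/(1-K)$. Next, $J'=(s+B)K'/(1+B)$ gives $J=K+(s-1)(K-K^2/2)$. The equation for $K'$ now integrates to
\[x=\int_0^K(1-t)\,e^{-t-(s-1)(t-t^2/2)}\,dt.\]
At $s=1$ the solution is the tree function $T=\sum_{n\ge1}n^{n-1}x^n/n!$, for which $T'=e^T/(1-T)$. Differentiating with respect to $s$, we get
\begin{align*}
\frac{\partial K}{\partial s}\Big|_{s=1}
&=T'\int_0^T(1-t)(t-t^2/2)e^{-t}\,dt
=T'\bigl(1-e^{-T}(1+T+T^3/2)\bigr)\\
&=T'-\frac{5}{2(1-T)}+\frac32+\frac T2+\frac{T^2}2.
\end{align*}
For $n\ge1$ the coefficient of $x^n/n!$ is $(n+1)^n-\frac52n^n+\frac12n^{n-1}+(n-1)n^{n-2}$. Dividing by $n^{n-1}$ and subtracting $\sigma^2$ gives the covariance. It is asymptotic to $(e-8/3)n$, while $\sigma^2\sim n/6$.
\end{proof}

\section{Hook length formulas}

In this section $T$ is an unordered increasing tree on $\{0,1,\dots,n\}$, with $n\ge1$. Let $H(v)$ be the set of descendants of $v$, let $h(v)=|H(v)|$, and let $\deg v$ be the number of children of $v$. For indeterminates $\epsilon,x_0,\dots,x_n$, put
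\[\kappa(T)=\prod_{v=0}^n\ \prod_{l=0}^{\deg v-1}(x_v+l\epsilon),\qquad X_i=x_0+\dots+x_i+i\epsilon.\]
The case $\epsilon=0$ of the next theorem is the main result of F\'eray, Goulden, and Lascoux \cite{fgl}, who introduced the weights $y_{ij}$. Further proofs of that case were given by Carrell \cite{carrell}. Our proof rests on the exchangeability of P\'olya's urn.

\begin{theorem}\label{t-hook}
For indeterminates $y_{ij}$, where $1\le i\le j\le n$,
\[\sum_T\kappa(T)\prod_{i=1}^n\ \sum_{j\in H(i)}y_{ij}
=x_0\,y_{nn}\prod_{i=1}^{n-1}\Bigl(X_i\,y_{ii}+x_i\sum_{j>i}y_{ij}\Bigr).\]
\end{theorem}

\begin{proof}
Both sides are polynomials, so we may assume that all the variables are positive reals. Giving a new child to a vertex $v$ that already has $l$ children multiplies $\kappa$ by $x_v+l\epsilon$. In a tree on $\{0,\dots,i\}$ these factors add up to $X_i$. Hence $\sum_T\kappa(T)=X_0X_1\cdots X_{n-1}$. Choose $T$ with probability proportional to $\kappa(T)$, and let $Y_i=\sum_{j\in H(i)}y_{ij}$.

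Fix $i$ with $1\le i<n$, and condition on the tree $S$ induced on $\{0,\dots,i\}$ and the forest $U$ induced on $\{i+1,\dots,n\}$. It remains to attach the $m$ roots of $U$ to vertices of $S$. Attaching them one at a time, in any order, we see that the total weight of these choices is $X_i(X_i+\epsilon)\cdots(X_i+(m-1)\epsilon)$. Suppose that a specified root must be attached to $i$, which is a leaf of $S$. Attaching this root first shows that the factor $X_i$ is replaced by $x_i$. So each $j>i$ lies in $H(i)$ with conditional probability $x_i/X_i$, and
\[\mathbf E[Y_i\mid S,U]=y_{ii}+\frac{x_i}{X_i}\sum_{j>i}y_{ij}.\]
This is a constant, and $U$ determines $Y_{i+1},\dots,Y_n$. Therefore
\[\mathbf E[Y_iY_{i+1}\cdots Y_n]=\mathbf E[Y_i]\,\mathbf E[Y_{i+1}\cdots Y_n].\]
Apply this for $i=1,\dots,n-1$, use $Y_n=y_{nn}$, and multiply by $X_0\cdots X_{n-1}$.
\end{proof}

To recover the earlier formulas, take $y_{ii}=1+\alpha$ and $y_{ij}=1$ for $i<j$, so that $Y_i=h(i)+\alpha$. A fraction $1/\prod_vh(v)$ of the labelings of any forest are increasing. A sum of $\prod_v(h(v)+\alpha)$ over increasing labelings is therefore a sum of $\prod_v(1+\alpha/h(v))$ over all labelings.

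With $\epsilon=0$, $x_0=c$, and the other $x_v=1$, we get the hook length form of \eqref{e-gs}. Now let $x_0=1$ and let the other $x_v$ equal $k$. For $\epsilon=-1$, the weight $\kappa(T)$ counts the ways to make $T$, with $0$ removed, into a $k$-ary tree. For $\epsilon=1$ it counts the ways to make it into a $k$-colored ordered forest in the sense of \cite{gs}. The right side is $P_n(k,(k+\epsilon)(1+\alpha),1+\alpha)$, so we obtain \cite[Corollary 7.2]{gs} and the forest formula of \cite[Corollary 8.2]{gs}. Postnikov's formula is the case $k=2$, $\epsilon=-1$, $\alpha=1$. A version of it with one variable for each vertex was found earlier by Biane and Josuat-Verg\`es \cite{bjv}.

\end{document}
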